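\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\len}{H\mathbb Z\text{-}{\sf length}}

\begin{document}

\title{On the $H\mathbb Z$-length of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Ivanov and Mikhailov that a free noncyclic group has $H\Z$-length at least $\omega+2$. The proof evaluates one element of the localization in a group of triangular $3\times 3$ matrices. It involves no homology computations and also gives the later bound $\omega+\omega$. Their upper bounds for finitely presented groups $M\rtimes C$, with $M$ abelian and $C$ infinite cyclic, are obtained by a separate commutator argument.
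\end{abstract}

\maketitle
\noindent MSC2020: 55P60, 20F14, 20J05

\section{Introduction}

The $H\Z$-localization of groups is due to A.\,K.~Bousfield \cite{Bou}. Call a homomorphism an $H\Z$-map if it is bijective on $H_1$ and surjective on $H_2$. Call a group $L$ \emph{local} if homomorphisms to $L$ extend uniquely along all $H\Z$-maps. Every group $G$ has a functorial $H\Z$-map $G\to EG$ to a local group. The transfinite lower central series $\gamma_\tau(EG)$ reaches the trivial subgroup \cite{Bou}, and $\len(G)$ is the first ordinal at which it does so.

We rely on two general properties of this functor.
\begin{enumerate}
\item[(A)] Central extensions and inverse limits of local groups are local \cite[Theorem 3.10]{Bou}. In particular, nilpotent groups are local.
\item[(B)] For finite $m$, the map $G/\gamma_m(G)\to EG/\gamma_m(EG)$ is an isomorphism \cite{Sta}. If $G$ is finitely generated, the resulting map from $EG$ to $\hat G=\varprojlim G/\gamma_m(G)$ is onto, so that $EG/\gamma_\omega(EG)=\hat G$ \cite[Proposition 3.14]{Bou}.
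\end{enumerate}

Bousfield showed that a free noncyclic group has $H\Z$-length greater than $\omega$. S.\,O.~Ivanov and R.~Mikhailov proved the bound $\omega+2$ in \cite{IM1} and raised it to $\omega+\omega$ in \cite{IM3}. Our main purpose is to give an elementary proof of this result.

\begin{Thm}
If $F$ is a free group of rank at least two, then $\len(F)\geq\omega+\omega$. In particular, $\len(F)\geq\omega+2$.
\end{Thm}

The proof in \cite{IM1} studies the exact homology sequence of a stem extension, starting from $H_3$, for the completions of two polycyclic groups. It then passes to $F$ by means of a simplicial resolution, a spectral sequence and $\varprojlim^1$ of Baer invariants. The proof in \cite{IM3} starts from the classes in $H_2(\hat F)$ constructed in \cite{IM2}. It follows them up the localization tower of a lamplighter group, controlling a spectral sequence at each stage by polynomial functors. That proof also covers coefficients in subrings of $\Q$, which we do not consider. Recently V.~Ionin and R.~Mikhailov reported a formalized proof of the stronger bound $\omega^\omega$ \cite[\S 1.3]{IoM}. They describe it as requiring substantial technical work and do not present it in their paper.

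Our argument runs as follows. For $F=F(a,t)$ we choose $u,v\in EF$ such that $z=[a,u][t,v]$ lies in $\gamma_\omega(EF)$. We map $EF$ to an explicit local group of triangular matrices, in which $z$ differs from the identity only in the corner entry. Commutation with $t$ multiplies this entry by a fixed nonzero element of an integral domain. This shows that $[t,z],\ [t,[t,z]],\dots$ are all nontrivial.

The construction of $u$ and $v$ is a shortened form of \cite[Lemma 4.1, Proposition 4.1]{IM2}, and we prove it in full. The idea of detecting such a relation by a non-rational power series also comes from \cite{IM2}; see \cite{BIM} for a further use of power series in this setting. Local groups built from power series give lower bounds for certain solvable groups in \cite[\S 4]{IoM}. What we add is the matrix group, which replaces all the homological steps of the earlier proofs.

The other main result of \cite{IM1} concerns groups $M\rtimes C$, where $C=\langle t\rangle$ is infinite cyclic. A $\Z[C]$-module $M$ is called \emph{tame} when $M\rtimes C$ is finitely presented. Such a module is finitely generated, has finite torsion subgroup, and satisfies $\dim_\Q(M\otimes\Q)<\infty$ \cite[Theorem C]{BS}. Write $\mu_M$ for the minimal polynomial of $t$ on $M\otimes\Q$.

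\begin{Thm}
Suppose that $M$ is tame and $\mu_M=\prod_i(X-\lambda_i)^{m_i}$, where the $\lambda_i\in\mathbb C$ are distinct and $m_i\geq1$. Put
\begin{equation}\label{s}
s=\max\bigl(\{m_i+m_j-1\mid \lambda_i\lambda_j=1,\ \lambda_i\neq1\}\cup\{0\}\bigr).
\end{equation}
Then $\len(M\rtimes C)\leq\omega+s$.
\end{Thm}

The cases $s=0$ and $s\leq1$ are the two parts of \cite[Theorem 5.6]{IM1}.

Section 2 introduces the matrix groups, and Section 3 proves the theorem on free groups. Section 4, which is independent of these two, treats $M\rtimes C$. Throughout, $[g,h]=ghg^{-1}h^{-1}$.

\section{Power series and triangular matrices}

Let $R\subset\Z[[x,y]]$ be the subring of all \emph{finite} sums $\sum_k f_kg_k$ with $f_k\in\Z[[x]]$ and $g_k\in\Z[[y]]$. It is an integral domain. Put
$$
\delta=\frac{1+x}{1+y}-1=\frac{x-y}{1+y},
$$
so that $\delta R=(x-y)R$. The first lemma is a case of Kronecker's classical observation that a Hankel matrix of finite rank comes from a rational series.

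\begin{Lemma}\label{hankel}
Let $f=\sum c_mx^m\in\Z[[x]]$, where $c_m=m!$ for all even $m\geq2$. Then $f-g\notin\delta R$ for every $g\in\Z[[y]]$.
\end{Lemma}

\begin{proof}
Suppose that $f-g=(x-y)h$ with $h=\sum_{k=1}^r f_kg_k\in R$. Substituting $x=y$ gives $g=f(y)$, and hence
$$
h=\frac{f(x)-f(y)}{x-y}=\sum_{i,j\geq0}c_{i+j+1}x^iy^j.
$$
The coefficients of $y^0,\dots,y^r$ in $h$ lie in the span of $f_1,\dots,f_r$, so they are linearly dependent over $\Q$. Thus there are $q_0,\dots,q_r\in\Q$, not all zero, with $\sum_j q_jc_{i+j+1}=0$ for all $i\geq0$. A sequence satisfying such a recurrence grows at most exponentially, and $(c_m)$ does not.
\end{proof}

For $f\in\Z[[x]]$, $g\in\Z[[y]]$ and $h\in R$, write
$$
(f,g,h)=\begin{pmatrix}1&f&h\\0&1&g\\0&0&1\end{pmatrix},
\qquad
T=\begin{pmatrix}1+x&0&0\\0&1&0\\0&0&1+y\end{pmatrix}.
$$
The matrices $(f,g,h)$ form a group normalized by $T$, since conjugation by $T$ multiplies the three coordinates by the units $1+x$, $(1+y)^{-1}$ and $1+\delta$. Let $U$ be the group of all products $(f,g,h)T^k$, $k\in\Z$. Matrix multiplication gives
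\begin{align}
[(f,g,h),(f',g',h')]&=(0,\,0,\,fg'-f'g),\label{c1}\\
[T,(f,g,h)]&=\bigl(xf,\,-\tfrac{y}{1+y}\,g,\,*\bigr),\label{c2}\\
[T,(0,0,h)]&=(0,\,0,\,\delta h).\label{c3}
\end{align}
For $n\geq0$, let $U_n$ be the quotient of $U$ by the normal subgroup $\{(0,0,h)\mid h\in\delta^nR\}$. In other words, in $U_n$ the third coordinate is read modulo $\delta^nR$.

\begin{Lemma}\label{local}
The groups $U_n$ are local. For $m\geq1$, every element of $\gamma_{m+1}(U_n)$ has the form $(f,g,h)$ with $x^m\mid f$ and $y^m\mid g$.
\end{Lemma}

\begin{proof}
We have $U_0=(\Z[[x]]\oplus\Z[[y]])\rtimes\langle T\rangle$, and \eqref{c2} gives
$$
\gamma_{m+1}(U_0)=x^m\Z[[x]]\oplus y^m\Z[[y]].
$$
This proves the second assertion and shows that $U_0$ is the inverse limit of the nilpotent groups $U_0/\gamma_{m+1}(U_0)$. By \eqref{c1} and \eqref{c3}, the kernel of $U_{n+1}\to U_n$ is central. Now apply (A).
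\end{proof}

\section{The free group}

Let $E$ be the $H\Z$-localization of the free group on $a,t$. We keep the letters $a,t$ for the images of the generators in $E$ and abbreviate $\gamma_\tau(E)$ to $\gamma_\tau$. Since $U_n$ is local, there is a unique homomorphism
$$
\rho_n:E\to U_n,\qquad \rho_n(a)=(1,1,0),\quad \rho_n(t)=T.
$$
By uniqueness, these maps are compatible with the projections $U_{n+1}\to U_n$. Hence the first coordinate of $\rho_n(w)$, for $w\in\gamma_2$, does not depend on $n$. It defines a homomorphism $\varphi:\gamma_2\to\Z[[x]]$.

Put $a_0=a$ and $a_{m+1}=[t,a_m]$, so that $a_m\in\gamma_{m+1}$. By \eqref{c2} and Lemma \ref{local},
\begin{equation}\label{phi}
\varphi(a_m)=x^m,\qquad \varphi(\gamma_{m+1})\subseteq x^m\Z[[x]]\qquad(m\geq1).
\end{equation}

\begin{Lemma}[{cf. \cite[Proposition 4.1]{IM2}}]\label{relation}
There are $u,v\in\gamma_2$ such that $[a,u][t,v]\in\gamma_\omega$ and, for every even $m\geq2$, the coefficient of $x^m$ in $\varphi(u)$ is $m!$.
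\end{Lemma}

\begin{proof}
Consider the graded Lie ring with components $\mathfrak g_m=\gamma_m/\gamma_{m+1}$. As $\mathfrak g_1$ is spanned by $a$ and $t$,
\begin{equation}\label{span}
\mathfrak g_{m+2}=[a,\mathfrak g_{m+1}]+[t,\mathfrak g_{m+1}].
\end{equation}
In this Lie ring the Jacobi identity gives $[t,[a_i,a_j]]=[a_{i+1},a_j]+[a_i,a_{j+1}]$. So for $m=2k$ we have
\begin{equation}\label{even}
[a,a_m]\equiv-[a_1,a_{m-1}]\equiv\dots\equiv\pm[a_k,a_k]=0
\pmod{[t,\mathfrak g_{m+1}]}.
\end{equation}

Starting from $u_1=v_1=1$, we construct $u_m,v_m\in\gamma_2$ such that
$$
w_m:=[a,u_m][t,v_m]\in\gamma_{m+2}.
$$
Put $u_{m+1}=u_mp$ and $v_{m+1}=v_mq$, with $p,q\in\gamma_{m+1}$ to be chosen. The elements $[a,p]$ and $[t,q]$ are central modulo $\gamma_{m+3}$, so
$$
w_{m+1}\equiv w_m\,[a,p]\,[t,q]\pmod{\gamma_{m+3}}.
$$
By \eqref{span}, some choice of $p,q$ gives $w_{m+1}\in\gamma_{m+3}$. When $m$ is even, \eqref{even} lets us multiply $p$ by any power of $a_m$ and keep this property by changing $q$. By \eqref{phi}, we can use this freedom to make the coefficient of $x^m$ in $\varphi(u_{m+1})$ equal to $m!$.

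By (B), there are $u,v\in E$ with $u\equiv u_m$ and $v\equiv v_m$ modulo $\gamma_{m+1}$ for all $m\geq1$. Then $u,v\in\gamma_2$ and $[a,u][t,v]\in\gamma_\omega$. By \eqref{phi}, the series $\varphi(u)$ and $\varphi(u_{m+1})$ have the same coefficient of $x^m$.
\end{proof}

\begin{Theorem}\label{free}
If $F$ is a free group of rank at least two, then $\gamma_{\omega+n}(EF)\neq1$ for all finite $n$. Thus $\len(F)\geq\omega+\omega$.
\end{Theorem}

\begin{proof}
The free group on $a,t$ is a retract of $F$, so $E$ embeds in $EF$, and it suffices to treat $E$. Take $u,v$ from Lemma \ref{relation} and put
$$
z_0=[a,u][t,v],\qquad z_{i+1}=[t,z_i].
$$
Then $z_n\in\gamma_{\omega+n}$. We show that $\rho=\rho_{n+1}$ does not kill $z_n$.

Write $\rho(u)=(f,g,h)$ and $\rho(v)=(f',g',h')$, so that $f=\varphi(u)$. By \eqref{c1} and \eqref{c2},
$$
\rho(z_0)=(0,0,g-f)\cdot[T,(f',g',h')]=\bigl(xf',\,-\tfrac{y}{1+y}\,g',\,*\bigr).
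$$
Since $z_0\in\gamma_\omega$, the first two coordinates vanish by Lemma \ref{local}. Hence $f'=g'=0$, and \eqref{c3} gives $\rho(z_0)=(0,0,g-f+\delta h')$. Applying \eqref{c3} $n$ more times, we obtain
$$
\rho(z_n)=\bigl(0,\,0,\,\delta^n(g-f)\bigr)\quad\text{in }U_{n+1}.
$$
By Lemma \ref{hankel}, $g-f\notin\delta R$. As $R$ is a domain, $\delta^n(g-f)\notin\delta^{n+1}R$. Therefore $\rho(z_n)\neq1$.
\end{proof}

\section{The groups $M\rtimes C$}

Let $M$ be a finitely generated $\Z[C]$-module and $G=M\rtimes C$. In this section $x=t-1$ and $\hat M=\varprojlim M/x^iM$. Completion is exact on finitely generated modules, and $\hat M$ is a Noetherian $\Z[[x]]$-module \cite[Chapter 10]{AM}.

For any module $V$ and $r\geq1$ we have $\gamma_{r+1}(V\rtimes C)=x^rV$. In particular, $\hat G=\hat M\rtimes C$. Fix $n\geq1$ and put
$$
H=EG/\gamma_{\omega+n}(EG),\qquad K=\gamma_\omega(H).
$$
By (B), $H/K=\hat M\rtimes C$. For $r\geq0$, let $P_r\subseteq H$ be the preimage of $x^r\hat M$. Then $H=P_0\langle t\rangle$, $[P_0,P_0]\subseteq K$, and $P_r=\gamma_{r+1}(H)$ for $r\geq1$.

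\begin{Lemma}\label{classtwo}
For every $r\geq0$ we have $K=[P_r,P_r]$. Moreover, $K$ is central in $P_0$.
\end{Lemma}

\begin{proof}
We may assume that $r\geq1$. It is enough to prove $K=[P_r,P_r][K,H]$, because iterating this equality gives $K=[P_r,P_r]\gamma_{\omega+n}(H)=[P_r,P_r]$. So we factor out $[P_r,P_r][K,H]$, keep the notation, and show that $K$ becomes trivial.

Now $K$ is central, so commutation in $P_0$ induces a biadditive map $c:\hat M\times\hat M\to K$ with $c(t\alpha,t\beta)=c(\alpha,\beta)$. It vanishes on $x^r\hat M\times x^r\hat M$, whence
$$
c(\alpha,x^{2r}\beta)=c\bigl((t^{-1}-1)^r\alpha,\ x^r\beta\bigr)=0.
$$
Thus $P_{2r}$ is central in $P_0$. It is a $\Z[C]$-module under conjugation, and $K\subseteq\gamma_{2r+1+i}(H)=x^iP_{2r}$ for all $i$. As $\hat M$ is Noetherian, there is $k$ such that $x^k$ and $x^{k+1}$ have the same kernel on $\hat M$. Given $z\in K$, write $z=x^{k+1}p$ with $p\in P_{2r}$. The image of $p$ in $\hat M$ is killed by $x^{k+1}$, hence by $x^k$. So $x^kp\in K$ and $z\in xK=0$, as required.

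Returning to the original group $H$, the three subgroups lemma gives
$$
[K,P_0]=[[P_n,P_n],P_0]\subseteq[[P_n,P_0],P_n]\subseteq[K,\gamma_{n+1}(H)]\subseteq\gamma_{\omega+n}(H)=1.
$$
This proves the second assertion.
\end{proof}

\begin{Theorem}\label{tame}
If $M$ is tame and $s$ is given by \eqref{s}, then $\len(G)\leq\omega+s$.
\end{Theorem}

\begin{proof}
Take $n=s+1$. By Lemma \ref{classtwo}, $K$ is a $\Z[C]$-module with $\gamma_{\omega+i}(H)=x^iK$, and commutation gives an epimorphism
$$
c:\hat M\otimes_\Z\hat M\to K,\qquad c(t\alpha\otimes t\beta)=t\,c(\alpha\otimes\beta).
$$
It kills the image of $M\otimes M$, because $M$ is an abelian subgroup of $G$.

First, $K$ is divisible. Indeed, let $d\geq1$. Since $M$ has finite rank and finite torsion, $M/dM$ is finite, so it maps onto its completion $\hat M/d\hat M$. Thus $\hat M$ is the sum of $d\hat M$ and the image of $M$. Applying $c$, we get $K=dK$.

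Next, write $\mu_M=(X-1)^m f_0$ with $f_0(1)\neq0$, and put $V=x^m\hat M$. By Lemma \ref{classtwo}, $c$ maps $V\otimes V$ onto $K$. As the torsion of $M$ is finite, there is a nonzero integer multiple $f\in\Z[X]$ of $f_0$ such that $x^mf(t)M=0$. Then $f(t)V=0$. So $V\otimes V$ is a module over
$$
S=\Z[X,Y]/(f(X),f(Y)),
$$
where $X$ acts as $t\otimes1$ and $Y$ as $1\otimes t$. The element $\theta=XY-1$ satisfies $c(\theta w)=x\,c(w)$ for $w\in V\otimes V$.

The ring $S\otimes\mathbb C$ is the product of the local rings
$$
\mathbb C[X,Y]/\bigl((X-\lambda_i)^{m_i},(Y-\lambda_j)^{m_j}\bigr),\qquad \lambda_i\neq1,\ \lambda_j\neq1.
$$
If $\lambda_i\lambda_j\neq1$, then $\theta$ is a unit in this factor. Otherwise $\theta$ lies in the maximal ideal, whose $(m_i+m_j-1)$st power is zero, and so $\theta^s=0$ there. Hence $\theta^s\in\theta^{s+1}(S\otimes\mathbb C)$. This means that the class of $\theta^s$ in the additive group $S/\theta^{s+1}S$ has finite order, that is, $d\theta^s\in\theta^{s+1}S$ for some $d\geq1$. Applying $c$, we obtain
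$$
x^sK=d\,x^sK\subseteq x^{s+1}K=0.
$$
Thus $\gamma_{\omega+s}(EG)=\gamma_{\omega+s+1}(EG)$. Since the lower central series of $EG$ reaches the trivial subgroup, $\gamma_{\omega+s}(EG)=1$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{tame} shows that $\len(M\rtimes C)<\omega+\omega$ for every tame $M$, which is part of a conjecture in \cite{IM1}. For polycyclic groups this inequality is \cite[Theorem B]{IoM}. The last step of our proof, in which divisibility is played against bounded exponent, has counterparts in \cite[\S 5]{IM1} and \cite[Corollary 3.2]{IoM}.

If $t$ acts on $M=\Z^k$ by one Jordan block with eigenvalue $-1$, then $s=2k-1$. For these groups the bound of Theorem \ref{tame} is attained \cite[Proposition 3.12]{IoM}.

\end{document}
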